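# Exact Realization of the Cubic Conductivity Law in Two-Dimensional Three-Component Symmetric Composites

Claude

*Autonomous unpublished manuscript*

### Abstract

Fel, Machavariani and Bergman proposed a cubic equation with one parameter $A$ for the effective conductivity of isotropic, two-dimensional (2D), three-component symmetric composites. We prove that this equation is an exact law of actual composites. There is a constant $A_*>1/3$ such that, for each $0\le A\le A_*$, one periodic structure with the color symmetry of the honeycomb obeys the equation at all positive component conductivities. The structure is a space-filling packing of ellipses, and no limit of separated scales is taken. In particular, the three-component Bruggeman equation holds exactly in a fixed periodic geometry. If limits of composites are admitted, the cubic is realized for every $A\ge0$ and for no $A<0$. Random structures are also treated.

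PACS: 72.80.Tm, 61.50.Ah

## I. INTRODUCTION

For two interchangeable components in the plane, the duality of Keller [1] and Dykhne [2] fixes the isotropic effective conductivity at $\sigma_e=\sqrt{\sigma_1\sigma_2}$. For three components, duality no longer determines $\sigma_e$. Fel, Machavariani and Bergman [3] conjectured an algebraic dependence and proposed the equation

$$\sigma_e^3+AI_1\sigma_e^2-AI_2\sigma_e-I_3=0, \tag{1}$$

where $I_1=\sigma_1+\sigma_2+\sigma_3$, $I_2=\sigma_1\sigma_2+\sigma_2\sigma_3+\sigma_3\sigma_1$ and $I_3=\sigma_1\sigma_2\sigma_3$. They fitted it numerically to four regular structures and obtained $A=0,\ 0.305,\ 3.76$ and $11.37$. The rhombic structure was later solved in closed form by Craster and Obnosov [4]. In recent work on self-dual polynomials and bounds, Fel [5] treats Eq. (1) as an approximation.

The closest rigorous result concerns $A=1/3$, where (1) is Bruggeman's equation [6]. Milton [7] proved that this equation becomes exact for hierarchical media when the ratios of successive length scales diverge (see also Ref. [8]). The geometric mean, $A=0$, is obtained in the same limiting sense by iterating Dykhne's checkerboard. A limit of composites need not itself be a composite; Ref. [9] discusses this distinction in three dimensions. We know of no fixed periodic three-component structure previously shown to satisfy (1), for any $A$.

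In this paper we construct such structures for a whole interval of $A$, which contains both $0$ and $1/3$. We also find all $A$ that occur for limits of composites.

Our starting point is the Hashin–Shtrikman coated-disk assemblage [10]. It cannot be iterated exactly in its coating, because the field there is not uniform. We replace it by a structure with the same conductivity in which the field is piecewise uniform in *both* components. This uses the Hessian description of optimal inclusions [11] and the method of convex integration [12,13].

## II. THREE-COLOR COMPOSITES AND NEUTRAL PACKINGS

A composite is a measurable coloring of the plane, color $j$ having conductivity $\sigma_j>0$. The coloring never depends on the $\sigma_j$.

Every symmetry $\gamma$ of the hexagonal tiling induces a permutation $\pi(\gamma)\in S_3$ of the colors of the three-colored honeycomb. We call a composite *regular symmetric* if each $\gamma$ permutes its colors by $\pi(\gamma)$. This is the color group ${\sf P6mm(L)|P6mm(L')}$ of Ref. [3]. Such a composite is periodic and has equal area fractions. It is isotropic, since a three-fold rotation preserves all its colors. Any coloring of a fundamental triangle $\Delta$ of the group extends to a regular symmetric composite.

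Let $\Omega$ be a bounded open set. A conductivity $a(\mathbf r)$ is *neutral to $s$ on $\Omega$* if there is a pair of potentials $\mathbf U=(U_1,U_2)$ such that

$$\mathbf U-\mathbf r\in H^1_0(\Omega),\qquad \nabla\cdot\big[\mathbf 1_\Omega\,(aE-sI)\big]=0\ \text{ in }\mathbb R^2. \tag{2}$$

Here $E$ is the matrix with columns $\nabla U_1,\nabla U_2$, and the divergence acts on columns. Thus $\Omega$ can be inserted in a medium $s$ without disturbing a uniform field. Testing (2) with $\mathbf U$ gives

$$\int_\Omega a|E|^2=2s|\Omega|. \tag{3}$$

Neutrality is preserved by isometries. If every tile of a periodic tiling is neutral to the same $s$, the fields (2) solve the cell problem, and $\sigma_e=s$.

A *packing* of $\Omega$ is a countable family of disjoint open ellipses that fills $\Omega$ up to a null set. We call an operation $F(a_1,\dots,a_k)$ *exact* if every $\Omega$ has a packing, labeled by $1,\dots,k$ with area fractions independent of $\Omega$, that has the following property. For all $a_i>0$, the medium with conductivity $a_i$ in the ellipses labeled $i$ is neutral to $F(a_1,\dots,a_k)$, and $E$ is constant in each ellipse.

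We shall use four properties of exact operations.

**1. Coating.** *For $0<g\le1$ the Hashin–Shtrikman operation*

$$H_g(m,c)=m\,\frac{(1+g)c+(1-g)m}{(1-g)c+(1+g)m} \tag{4}$$

*is exact. The core $c$ has fraction $g$, and the matrix $m$ has fraction $1-g$.*

This is proved in the Appendix.

It is convenient to measure conductivities against a reference value $s$, by $x(a)=(a-s)/(a+s)$. If $x(m)=\mu$ and $x(c)=\nu$, then $x(H_g(m,c))$ equals

$$h_g(\mu,\nu)=\frac{g\nu+(1-g)\mu-\nu\mu^2}{1-(1-g)\mu\nu-g\mu^2}. \tag{5}$$

In particular $h_g(0,\nu)=g\nu$. Note also that $\operatorname{artanh}x(a)=\frac12\ln(a/s)$.

**2. Substitution.** *A composition of exact operations is exact.*

Suppose an ellipse $P$ has conductivity $s'$ and constant field $E_P$. Fill it with a medium $a'$ that is neutral to $s'$ on $P$, with field $E'$, and replace $E_P$ by $E'E_P$. The potentials change by functions in $H_0^1(P)$. The current changes by $\mathbf 1_P(a'E'-s'I)E_P$, which is divergence-free. Hence (2) is preserved. By (3), these changes are square-summable when countably many ellipses are filled at once.

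**3. Self-consistency.** *Let "pure" conductivities $a_1,\dots,a_k$ and a family of "auxiliary" conductivities $s_\tau$ be functions of a parameter $p$. Assume that:*

- *for each $p$, all of them lie in one compact subinterval of $(0,\infty)$;*
- *each $s_\tau$ is the value, for all $p$, of an exact operation $F_\tau$ applied to pure and auxiliary conductivities;*
- *the pure arguments of $F_\tau$ have total fraction at least $f_0>0$, with $f_0$ independent of $\tau$.*

*Then for each $\tau$ and $\Omega$ there is a packing by pure components alone, independent of $p$, which is neutral to $s_\tau(p)$ for every $p$. Its field is constant in each ellipse.*

Fill $\Omega$ according to $F_\tau$. Then fill every auxiliary ellipse according to its own operation, and repeat. By Property 2, each stage is neutral to $s_\tau$. After $n$ stages the auxiliary area is at most $(1-f_0)^n|\Omega|$, and a pure ellipse and its field are never changed again. The fields and currents therefore converge almost everywhere. By (3) they are bounded in $L^2$, so they also converge weakly. Both conditions in (2) pass to the limit.

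**4. Geometric mean.** *The operation $\sqrt{ab}$ is exact, with fractions $1/2,\,1/2$.*

For $s=\sqrt{ab}$ we have the identity

$$s=H_{1/2}\big(H_{1/2}(s,b),\,H_{1/2}(a,s)\big). \tag{6}$$

Indeed, if $x(a)=x$ then $x(b)=-x$. By (5), the two arguments in (6) correspond to $\mu=-x/2$ and $\nu=x/(2-x^2)$. For these values the numerator $\nu(\frac12-\mu^2)+\frac12\mu$ of (5) vanishes.

Now apply Property 3 with $s$ as the only auxiliary conductivity. Each stage gives one quarter of the remaining area to $a$ and one quarter to $b$, which yields the stated fractions. By Property 2, the geometric mean of four or eight conductivities is exact as well.

## III. THE CUBIC EQUATION AND ITS ADMISSIBLE PARAMETERS

For $A\ge0$, Eq. (1) has exactly one positive root, by Descartes' rule of signs. Denote it by $s_A(\sigma_1,\sigma_2,\sigma_3)$, and put $s_\infty=I_2/I_1$. These functions are symmetric in the $\sigma_j$.

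**Theorem.**

*(a) There is $A_*>1/3$ such that, for every $0\le A\le A_*$, some regular symmetric composite has $\sigma_e=s_A$ for all positive $\sigma_1,\sigma_2,\sigma_3$.*

*(b) For every $0\le A\le\infty$, the function $s_A$ is a locally uniform limit of effective conductivities of regular symmetric composites.*

*(c) For $A<0$, Eq. (1) is not satisfied identically by any isotropic periodic composite with equal fractions, nor by any pointwise limit of the conductivities of such composites.*

We first rewrite the cubic. Put $x_j=(\sigma_j-s)/(\sigma_j+s)$. Substituting $\sigma_j=s(1+x_j)/(1-x_j)$ shows that $s>0$ solves (1) if and only if

$$(1+A)(x_1+x_2+x_3)+(1-3A)x_1x_2x_3=0. \tag{7}$$

For $A\ne-1$ this reads

$$x_1+x_2+x_3+\kappa\,x_1x_2x_3=0,\qquad \kappa=\frac{1-3A}{1+A}. \tag{8}$$

The range $0\le A\le\infty$ corresponds to $1\ge\kappa\ge-3$, and $A=1/3$ to $\kappa=0$.

**Proof of (c).** The function $\sigma_e$ is homogeneous of degree one and nondecreasing in each argument, hence continuous. It obeys the Wiener and Hashin–Shtrikman bounds. All these properties survive pointwise limits.

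Take $(\sigma_1,\sigma_2,\sigma_3)=(\lambda,1,1)$ with $\lambda>1$, and $s=\sigma_e$. Then $1<\sigma_e<\lambda$, so $x_1>0$ and $x_2=x_3=-\xi$, where $\xi=(\sigma_e-1)/(\sigma_e+1)>0$. Equation (7) excludes $A=-1$, and (8) becomes

$$x_1(1+\kappa\xi^2)=2\xi. \tag{9}$$

The lower Hashin–Shtrikman bound [10] states that

$$3\xi\ge\frac{\lambda-1}{\lambda+1}=\frac{x_1+\xi}{1+x_1\xi}.$$

Equivalently, $x_1(1-3\xi^2)\le2\xi$. Comparison with (9) gives $\kappa\ge-3$.

Suppose next that $\kappa>1$. Then (9) gives $x_1\le\kappa^{-1/2}<1$, so $\sigma_e/\lambda$ is bounded away from zero. As $\lambda$ runs from $1$ to $\infty$, $\xi$ therefore runs continuously from $0$ to $1$. By (9), $x_1$ reaches $\kappa^{-1/2}$ and afterwards tends to the smaller value $2/(1+\kappa)$. But $\sigma_e/\lambda=\sigma_e(1,1/\lambda,1/\lambda)$ is nonincreasing, so $x_1$ is nondecreasing. This contradiction gives $\kappa\le1$, and hence $A\ge0$. ∎

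## IV. EFFECTIVE CONDUCTIVITY OF REGULAR STRUCTURES: EXACT RESULTS

We now prove part (a). It suffices to find a three-colored packing of $\Delta$ that is neutral to $s_A$ for all positive $\sigma_j$. Extend such a packing by the color group. Each image of $\Delta$ is then neutral to $s_A$ evaluated at permuted arguments. Since $s_A$ is symmetric, $\sigma_e=s_A$.

### A. The range $0\le A<1/3$

Here $\kappa=t^2$ with $0<t\le1$. Equation (8) is equivalent to $\prod_j(1+tx_j)=\prod_j(1-tx_j)$, that is, to

$$\sum_{j=1}^3\operatorname{artanh}(tx_j)=0. \tag{10}$$

Since $x(H_t(s,\sigma_j))=tx_j$, the root $s=s_A$ satisfies

$$s=\big[H_t(s,\sigma_1)\,H_t(s,\sigma_2)\,H_t(s,\sigma_3)\;s\big]^{1/4}. \tag{11}$$

By Properties 1, 2 and 4, the right side is an exact operation. The pure components have total fraction $3t/4$ in it. Property 3 supplies the required packing.

### B. A neighborhood of $A=1/3$

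The construction (11) degenerates as $t\to0$. To pass this point we use infinitely many auxiliary materials, each of which corrects the error left by the previous one.

For $R>1$, consider real power series $\varphi=\sum\varphi_{kl}x_1^kx_2^l$ with finite norm

$$\|\varphi\|=\sum|\varphi_{kl}|R^{k+l}.$$

They form a Banach algebra. A series is *odd* if it contains only terms of odd total degree.

**Proposition.** *Fix $\alpha_1,\alpha_2\ge1$. There is $R>1$ with the following property. For every odd $\rho$ with $\|\rho\|\le1/32$, every $\Omega$ has a three-colored packing that is neutral to $s$ whenever the positive numbers $\sigma_1,\sigma_2,\sigma_3,s$ satisfy*

$$\alpha_1x_1+\alpha_2x_2+x_3=\rho(x_1,x_2). \tag{12}$$

**Proof.** Put $\delta=R^{-2}$ and $g=16R^{-2}$. All $O$-terms below refer to the norm as $R\to\infty$, with constants depending only on $\alpha_1,\alpha_2$. We regard $x_3$ as the odd series $\rho-\alpha_1x_1-\alpha_2x_2$, whose norm is $O(R)$.

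We apply Property 3, with $p$ ranging over the solutions of (12). The auxiliary conductivities are

$$s_\varphi=s\,e^{2\varphi(x_1,x_2)},\qquad \varphi\ \text{odd},\quad\|\varphi\|\le\delta.$$

Thus $\operatorname{artanh}x(s_\varphi)=\varphi$ and $s_0=s$. Because $|x_1|,|x_2|<1$, they all lie in $[se^{-2\delta},se^{2\delta}]$. We must express each $s_\varphi$ by an exact operation.

Every monomial of degree at least three in two variables is divisible by $x_1^2$ or by $x_2^2$. We can therefore write

$$\varphi=\ell_1x_1+\ell_2x_2+x_1^2\varphi_1+x_2^2\varphi_2,$$

with odd $\varphi_i$, constants $|\ell_i|\le R^{-3}$, and $\|\varphi_1\|+\|\varphi_2\|\le R^{-4}$. Define

$$\eta_i=\frac{8\varphi_i}{g},\qquad t_i=(2\alpha_i-1)g+8\ell_i\quad(i=1,2),\qquad t_3=2g.$$

For large $R$, the numbers $g,t_1,t_2,t_3$ lie in $(0,1)$. Moreover $\|\eta_1\|+\|\eta_2\|\le\delta/2$, so $\|\operatorname{artanh}\eta_i\|\le\delta$. Hence the conductivity $m_i$ with $x(m_i)=\eta_i$ is auxiliary.

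Put $K_i=h_g(\eta_i,x_i)$. The numerator in (5) is $gx_i+\eta_i+O(R^{-3})$. The reciprocal of the denominator is $1+x_i\eta_i+O(R^{-2})$. Since $gx_i$ and $x_i\eta_i$ are $O(R^{-1})$, while $\eta_i=O(R^{-2})$, we obtain

$$K_i=gx_i+\eta_i+gx_i^2\eta_i+O(R^{-3})=gx_i+\eta_i+8x_i^2\varphi_i+O(R^{-3}). \tag{13}$$

From the definitions of $t_j$ and $x_3$,

$$\sum_{j=1}^3t_jx_j=-g(x_1+x_2)+8(\ell_1x_1+\ell_2x_2)+2g\rho. \tag{14}$$

Now define an odd series $\psi$ by the exact relation

$$8\varphi=\sum_{i=1}^2\operatorname{artanh}K_i+\sum_{j=1}^3\operatorname{artanh}(t_jx_j)+3\psi. \tag{15}$$

The five arguments of artanh are $O(R^{-1})$, so omitting artanh changes each term by $O(R^{-3})$. Equations (13)–(15) give

$$3\psi=-\eta_1-\eta_2-2g\rho+O(R^{-3}).$$

Since $2g\|\rho\|\le\delta$, it follows that

$$3\|\psi\|\le\tfrac32\delta+O(R^{-3})\le3\delta$$

for large $R$, uniformly in $\varphi$ and $\rho$. Thus $s_\psi$ is again auxiliary.

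At a solution of (12), relation (15) states that

$$s_\varphi=\Big[H_g(m_1,\sigma_1)\,H_g(m_2,\sigma_2)\prod_{j=1}^3H_{t_j}(s_0,\sigma_j)\;s_\psi^{\,3}\Big]^{1/8}. \tag{16}$$

This is an exact operation, and its pure fraction is at least $t_3/8=g/4$. Property 3, applied to $\varphi=0$, completes the proof. ∎

For $|\kappa|<1$, Eq. (8) has the form (12) with $\alpha_1=\alpha_2=1$ and

$$\rho=\frac{\kappa x_1x_2(x_1+x_2)}{1+\kappa x_1x_2}.$$

If $|\kappa|\le\kappa_0=1/(128R^3)$, then

$$\|\rho\|\le\frac{2|\kappa|R^3}{1-|\kappa|R^2}<\frac1{32}.$$

Together with Sec. IV A, this covers $-\kappa_0\le\kappa\le1$. Part (a) follows, with $A_*=(1+\kappa_0)/(3-\kappa_0)$. ∎

The Proposition has two further consequences.

First, let $f_1,f_2,f_3$ be positive fractions, of which $f_3$ is the smallest. Take $\rho=0$ and $\alpha_i=f_i/f_3$, and use the packing as a period cell. The resulting periodic composite satisfies Bruggeman's equation

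$$\sum_{j=1}^3 f_j\,\frac{\sigma_j-\sigma_e}{\sigma_j+\sigma_e}=0$$

exactly. Its area fractions are the $f_j$, because they are the derivatives $\partial\sigma_e/\partial\sigma_j$ at equal conductivities.

Second, symmetry and duality do not single out the cubic. For small $\varepsilon>0$, the symmetric transcendental equation $\sum_j\sinh(\varepsilon x_j)=0$ can be solved for $x_3$ in the form (12), with $\|\rho\|=O(\varepsilon^2)$ at fixed $R$. It too is the exact law of a regular symmetric composite.

## V. HIERARCHICAL AND RANDOM STRUCTURES: EXTENSION TO ALL $A\ge0$

It remains to prove part (b) for $A>1/3$. We use the following standard facts of homogenization theory [14].

- $H$-convergence is local and preserves order. It is compact and metrizable for uniformly elliptic coefficients on a bounded domain.
- A periodic medium with shrinking period $H$-converges to its effective tensor.
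- $H$-convergence within a period cell implies convergence of the effective tensors.

Let $\mathcal L$ be the class of tensor functions $T(\sigma_1,\sigma_2,\sigma_3)$ for which one sequence of colorings $H$-converges to $T$ for all positive $\sigma_j$. By the facts above and a diagonal argument, $\mathcal L$ is closed under lamination, exact operations and pointwise limits. The diagonal argument need only be made on a countable dense set of $(\sigma_1,\sigma_2,\sigma_3)$, since monotonicity and homogeneity give equicontinuity in these variables.

We first show that $M=I_2/I_1$ belongs to $\mathcal L$. The construction is a laminate version of a known series–parallel identity for symmetric polynomials [15]. Recall that layering diagonal tensors gives the harmonic mean across the layers and the arithmetic mean along them.

Let $\{j,k,l\}=\{1,2,3\}$. Layer $\sigma_k$ and $\sigma_l$ in equal parts, with vertical normal. Then layer the result with a fraction $2/3$ of $\sigma_j$, with horizontal normal. This gives

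$$T_j=\operatorname{diag}\left(\frac{3\sigma_j(\sigma_k+\sigma_l)}{2I_1},\ \frac{2I_2}{3(\sigma_k+\sigma_l)}\right). \tag{17}$$

Finally, layer $T_1,T_2,T_3$ in equal parts, with vertical normal. The arithmetic mean of the first entries and the harmonic mean of the second entries both equal $I_2/I_1$. Hence $s_\infty=M\in\mathcal L$.

For $1/3<A<\infty$, write $\kappa=-3t^2$ with $0<t<1$, and define

$$\Phi(u)=M\big(H_t(u,\sigma_1),H_t(u,\sigma_2),H_t(u,\sigma_3)\big). \tag{18}$$

The relation $M=s$ is Eq. (8) with $\kappa=-3$. Taking $u$ as the reference conductivity, we see that $\Phi(u)=u$ means

$$t(x_1+x_2+x_3)-3t^3x_1x_2x_3=0.$$

This is (8) with the prescribed $\kappa$. The only positive fixed point of $\Phi$ is therefore $s_A$.

The map $\Phi$ is continuous and nondecreasing, and it preserves the interval $[\min\sigma_j,\max\sigma_j]$. The iterates $u_0=\sigma_1$, $u_{n+1}=\Phi(u_n)$ are thus monotone and converge to $s_A$. Each $u_n$ belongs to $\mathcal L$, and so does $s_A$.

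Restrict the corresponding sequence of colorings to $\Delta$ and extend it by the color group. Since $s_A$ is symmetric, the $H$-limit equals $s_A$ on every image of $\Delta$. The effective conductivities of these regular symmetric composites converge to $s_A$, locally uniformly by equicontinuity. This proves part (b). ∎

Reference [3] also suggested that (1) might describe random composites whose statistics are invariant under color permutations. For $0\le A\le A_*$ we obtain exact examples. In each image of $\Delta$ place the packing of Sec. IV, with its colors permuted independently and uniformly at random. Then shift the whole pattern by a vector chosen uniformly in a period cell.

The resulting medium is stationary and ergodic, and its law is invariant under $S_3$. Every triangle is still neutral to $s_A$. The fields (2) are therefore stationary solutions with mean field $I$ and mean current $s_AI$, so that $\sigma_e=s_A$.

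## VI. CONCLUSION

The cubic equation of Ref. [3] was introduced as a conjecture supported by numerical fits. We have established the following.

1) For $0\le A\le A_*$, where $A_*>1/3$, it is the exact conductivity law of a fixed regular symmetric composite, and also of a random one. This range contains the geometric mean, Bruggeman's equation and the fitted value $A=0.305$.

2) For limits of symmetric composites, the admissible values are precisely $0\le A\le\infty$. This includes the fitted values $3.76$ and $11.37$.

3) The three-component Bruggeman equation is exact for a fixed periodic geometry, at any prescribed area fractions.

These results assert the existence of composites with the given law. They make no claim about the four particular tessellations of Ref. [3], and our structures have infinitely many grains per cell. The proof gives a value of $A_*$ only slightly above $1/3$. Whether a single geometry realizes (1) for all larger $A$ remains open.

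## APPENDIX

We prove Property 1. The case $g=1$ needs only a packing by disks. Let $0<g<1$ and $n=(1-g)/2$.

**Lemma.** *There are a Lipschitz field $\mathbf V$ and a packing of $\Omega$ such that $\mathbf V-n\mathbf r\in H_0^1(\Omega)$ and the gradient $N=D\mathbf V$ is symmetric. In each ellipse $N$ is constant, and either $N=0$ or $\operatorname{tr}N=1$.*

**Proof.** Let $\mathcal U$ be the open set of symmetric positive definite matrices with trace less than $1$. We proceed in stages. At every stage:

- $\mathbf V$ is Lipschitz, has symmetric gradient, and equals $n\mathbf r$ outside a compact subset of $\Omega$;
- up to a null set, $\Omega$ is the disjoint union of finitely many finished ellipses and an open set $W$;
- on $W$, the field $\mathbf V$ is smooth and $D\mathbf V\in\mathcal U$.

Initially $\mathbf V=n\mathbf r$ and $W=\Omega$. A stage has two steps.

*Step 1.* Near a point of $W$ write $\mathbf V=\nabla v$, and let $q$ be the second-order Taylor polynomial of $v$ at that point. In a disk of radius $\varepsilon$ about the point, replace $v$ by $v+\chi(q-v)$. Here $\chi$ is a standard smooth cutoff, equal to $1$ on the concentric disk of radius $\varepsilon/2$. The Hessian changes by $O(\varepsilon)$, so it stays in $\mathcal U$ for small $\varepsilon$.

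By Vitali's covering theorem, finitely many disjoint closed disks of this kind cover at least half of $W$. After the replacement, $\mathbf V$ is affine on disks of total area at least $|W|/8$.

*Step 2.* In one of these disks let $D\mathbf V=N_0\in\mathcal U$, and put $\tau=\operatorname{tr}N_0$. Cover at least half of the disk by finitely many disjoint closed ellipses lying inside it, of the form $z\le1$, where $z=|N_0^{1/2}(\mathbf r-\mathbf r_0)|/b$. In each ellipse replace $\mathbf V$ by

$$\mathbf V(\mathbf r_0)+\frac{\omega(z)}{z}N_0(\mathbf r-\mathbf r_0). \tag{A1}$$

The function $\omega$ is continuous, equals $\beta z$ on $[0,1/3]$, and is affine on $[1/3,1]$, with $\omega(1)=1$. We choose $\beta=0$ if $\tau\le1/2$, and $\beta=1/\tau$ otherwise.

The new field is continuous. Its gradient is the symmetric matrix

$$N_0^{1/2}\Big[\omega'\,\Pi+\frac{\omega}{z}(I-\Pi)\Big]N_0^{1/2}, \tag{A2}$$

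where $\Pi$ is the orthogonal projection on the direction of $N_0^{1/2}(\mathbf r-\mathbf r_0)$.

For $z<1/3$ the gradient is $\beta N_0$, which either vanishes or has trace $1$. We declare this inner ellipse finished. In the ring $1/3<z<1$ there are two cases.

- If $\tau\le1/2$, then $\omega'=3/2$ and $0<\omega/z<1$.
- If $\tau>1/2$, then $\omega'=(3-\beta)/2\in(1/2,1)$ and $1<\omega/z<\beta$.

In both cases $\omega'$ and $\omega/z$ lie in $(0,1/\tau)$, so (A2) belongs to $\mathcal U$. To obtain the new $W$, remove the closed inner ellipses and the curves $z=1$.

Each stage finishes a fraction at least $\frac18\cdot\frac12\cdot\frac19$ of $W$, so the finished ellipses form a packing. Throughout, $0\le D\mathbf V\le I$. A subsequence of the fields therefore converges uniformly and weakly in $H^1$. Finished ellipses are never altered, so the limit has all the stated properties. ∎

Assign conductivity $c$ to the ellipses with $N=0$, and $m$ to those with $\operatorname{tr}N=1$. Since $\int_\Omega\operatorname{tr}N=2n|\Omega|$, the latter have area fraction $1-g$. Put $k=1/[m+n(c-m)]$ and $\operatorname{cof}N=(\operatorname{tr}N)I-N$. Define

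$$\mathbf U=k\,[m\mathbf r+(c-m)\mathbf V],\qquad J=km\,[cI-(c-m)\operatorname{cof}N]. \tag{A3}$$

Then $\mathbf U-\mathbf r=k(c-m)(\mathbf V-n\mathbf r)\in H_0^1(\Omega)$. The field $E=k[mI+(c-m)N]$ is constant in each ellipse. Where $N=0$ we have $J=cE$. Where $\operatorname{tr}N=1$ we have $\operatorname{cof}N=I-N$, and so $J=mE$. Thus $J$ is the current.

Finally, $H_g(m,c)=km[c-n(c-m)]$, which gives

$$J-H_g(m,c)\,I=-km(c-m)\operatorname{cof}(N-nI). \tag{A4}$$

Extend $\mathbf V-n\mathbf r$ by zero outside $\Omega$. It is a curl-free field on the plane, so the cofactor of its gradient is divergence-free. This is condition (2), and Property 1 follows. ∎
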